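\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newtheorem{proposition}{PROPOSITION}
\def\C{\mathbb C}
\def\fa{\mathfrak a}
\def\fg{\mathfrak g}
\def\fn{\mathfrak n}
\def\pf{\noindent{\bf Proof}\ }

\begin{document}

\begin{center}
{\large\bf TENSOR PRODUCTS OF DENSITIES ON THE LINE\\[2mm]
AND PENTAGONAL NUMBERS}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the homology of the Lie algebra of polynomial vector fields on the line which vanish twice at the origin, with coefficients in a tensor product of $r$ modules of densities. We prove that, whatever the complex weights of the densities, the $q$-th homology vanishes in degrees above $\frac12\big(3(q+r)^2+q+r\big)-r$. This extends Goncharova's bound for trivial coefficients and answers a question of Chen, Su, Wu and Xiao, who obtained uniform bounds for $q\leq 1$. The proof allows the densities to have poles and uses an algebraic cut-off homotopy. We also show that the bound has the right order of magnitude in $q$ and $r$, determine the growth of the Betti numbers, and establish a duality for generic weights.
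\end{abstract}

\section{Introduction}

This paper is concerned with the degrees in which a tensor product of modules of densities on the line can have homology. We identify a polynomial vector field $f(t)\partial_t$ with the polynomial $f$, so that $[f,g]=fg'-f'g$. The module $D_\lambda$ of {\sl densities of weight} $\lambda\in\C$ is the space $\C[x]$ with the action
\[
f\cdot u=fu'+\lambda f'u .
\]
Functions, one-forms and vector fields have the weights $0$, $1$ and $-1$.

Throughout the paper $L=t^2\C[t]$ is the Lie algebra of the vector fields which vanish twice at the origin, often denoted by $L_1$. It is graded by giving the degree $m$ to $t^{m+1}$. The pentagonal numbers are written
\[
e(m)=\frac{3m^2+m}{2},\qquad m\in\mathbb Z .
\]
The homology of $L$ with trivial coefficients is given by Goncharova's theorem \cite{Gon}, \cite{Fuks}: {\sl for $q\geq1$, the space $H_q(L)$ is the sum of two lines, of degrees $e(-q)$ and $e(q)$.} Of course $H_0(L)=\C$ lies in degree $0$.

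For $\lambda=(\lambda_1,\dots,\lambda_r)\in\C^r$ consider now
\[
Q_\lambda=D_{\lambda_1}\otimes\dots\otimes D_{\lambda_r}=\C[x_1,\dots,x_r],
\]
graded by the degree of polynomials. The action of $L$ is
\begin{equation}
f\cdot u=\sum_i\big(f(x_i)\,\partial_iu+\lambda_if'(x_i)\,u\big),\qquad \partial_i=\partial/\partial x_i .
\label{action}
\end{equation}
We denote by $H_q(L;Q_\lambda)_n$ the part of degree $n$ of the homology. The space $H_0$ counts the generators of the $L$-module $Q_\lambda$, the space $H_1$ counts its relations, and the higher $H_q$ count its higher syzygies. The dual of $H_0(L;Q_\lambda)_n$ is the space of the invariant $r$-linear differential operators of order $n$ on densities of weights $\lambda_1,\dots,\lambda_r$, with values in densities (see \cite{CSWX}, Corollary 3.6).

These spaces jump at special values of the weights. A well-known instance is Grozman's bilinear operator of order 3, which exists for $\lambda_1=\lambda_2=-2/3$ \cite{Gro}. It is not clear a priori that such jumps cannot occur in higher and higher degrees as $\lambda$ varies. Our main result rules this out.

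\begin{theorem}\label{main}
For all integers $q,r\geq0$ and all $\lambda\in\C^r$, one has $H_q(L;Q_\lambda)_n=0$ unless
\[
e(-q)\leq n\leq e(q+r)-r .
\]
\end{theorem}

The first inequality is an immediate consequence of Goncharova's theorem, and the content of the statement is the second one. For $r=0$ both are attained.

Let us place this among the earlier results. Feigin and Fuks \cite{FF}, \cite{Fuks} computed the homology of $L$ with coefficients in a single module of densities, and studied tensor products under nonresonance conditions. Feigin, Kanel-Belov and Khoroshkin \cite{FKK} proved that each $H_q(L;Q_\lambda)$ is finite-dimensional, as part of a theorem valid in any number of variables. Their theorem concerns one module at a time. Chen, Su, Wu and Xiao \cite{CSWX} considered the number
\[
b_q(r)=\sup\{\,n : H_q(L;Q_\lambda)_n\neq0\ \mbox{for some}\ \lambda\in\C^r\}
\]
and proved that, for $r\geq1$,
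\begin{equation}
b_0(r)\leq r^2-r+1,\qquad b_1(r)\leq(r+1)(r+2).
\label{known}
\end{equation}
At the end of their paper they ask whether $b_q(r)$ is finite for $q\geq2$, and whether $b_q(r)=O_q(r^2)$. Theorem~\ref{main} answers both questions affirmatively, with a coefficient of $r^2$ which does not depend on $q$. We shall in fact see that
\begin{equation}
\frac{r^2+r}{2}+\frac{3q^2-q}{2}\ \leq\ b_q(r)\ \leq\ \frac{3r^2-r}{2}+3qr+\frac{3q^2+q}{2}.
\label{twosided}
\end{equation}
Thus $b_q(r)$ is of order $(q+r)^2$, and it is asymptotic to $3q^2/2$ when $r$ is fixed. The exact coefficient of $r^2$ is not determined here, and for $q\leq1$, $r\geq2$ the bounds (\ref{known}) remain better than ours.

The method of \cite{FKK} and \cite{CSWX} is to filter a quotient of $Q_\lambda$ by orders of vanishing along the hyperplanes $x_i=0$ and $x_i=x_j$. We borrow their restriction to hyperplanes but apply it to poles. Each restriction then removes one variable, raises the homological index by one and lowers the degrees, which accounts for the expression $e(q+r)-r$. The work lies in controlling the homology of the densities with arbitrary poles. For this we must know how local dilations act on the homology of the vector fields which vanish at several points.

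The paper is organized as follows. Section 2 fixes the conventions on chains. In Section 3 we introduce the densities with poles and a Cartan formula for them. In Section 4 we study the vector fields with several zeros; Theorem~\ref{spec}, proved there, is the main ingredient of the proof of Theorem~\ref{main}, which is given in Section 5. Section 6 treats generic weights. In Section 7 we prove the lower bound in (\ref{twosided}) and estimate the Betti numbers, and Section 8 contains some concluding remarks. Apart from standard homological algebra, the only result used without proof is Goncharova's theorem.

\section{Vector fields and chains}

Let $\mathfrak l$ be a Lie algebra and let $M$ be an $\mathfrak l$-module. The homology $H_*(\mathfrak l;M)$ is that of the complex $\wedge\mathfrak l\otimes M$ with the differential
\begin{align*}
d(f_1\wedge\dots\wedge f_q\otimes u)={}&\sum_{a<b}(-1)^{a+b-1}[f_a,f_b]\wedge f_1\dots\hat f_a\dots\hat f_b\dots f_q\otimes u\\
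&+\sum_a(-1)^{a-1}f_1\dots\hat f_a\dots f_q\otimes f_a\cdot u .
\end{align*}
With these signs the Cartan formula reads
\begin{equation}
d(f\wedge c)+f\wedge dc=f\cdot c,
\label{cartan}
\end{equation}
where the dot denotes the natural action of $f\in\mathfrak l$ on chains.

\begin{lemma}\label{elem}
Let $M$ be a graded $L$-module which is bounded below and has finite-dimensional homogeneous components. Then
\[
\dim H_q(L;M)_n\leq\sum_m\dim H_q(L)_m\ \dim M_{n-m}.
\]
\end{lemma}

\pf The subspaces $\oplus_{i\geq k}M_i$ are submodules, and $L$ acts trivially on their successive quotients. In each degree the resulting filtration of the complex is finite. The inequality follows from the long exact sequences. $\square$\\

In particular $H_q(L;Q_\lambda)_n=0$ for $n<e(-q)$.

We shall use the customary description of chains of vector fields by polynomials in several variables, as in \cite{GFF}, \cite{Fuks}. Let $B$ be a commutative $\C$-algebra and regard $B[t]$ as a Lie algebra over $B$. Define the surjective $B$-linear mapping
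\[
\pi:B[t_1,\dots,t_j]\rightarrow\wedge^j_BB[t],\qquad f_1(t_1)\cdots f_j(t_j)\mapsto f_1\wedge\dots\wedge f_j .
\]
One has $\pi(c)=0$ if and only if the antisymmetrization of $c$ vanishes. For trivial coefficients the differential is
\begin{equation}
d\pi(c)=\pi\Big(\sum_{a<b}(-1)^{a+b-1}\beta_{ab}c\Big),\qquad
\beta_{ab}c=\Big(\frac{\partial c}{\partial t_b}-\frac{\partial c}{\partial t_a}\Big)\Big|_{t_a=t_b=v}.
\label{poly}
\end{equation}
Here $v$ is the first variable of $\beta_{ab}c$, and the remaining variables keep their order. If $S$ is symmetric in $t_a$ and $t_b$, then
\begin{equation}
\beta_{ab}(Sc)=S|_{t_a=t_b=v}\ \beta_{ab}c .
\label{sym}
\end{equation}
In particular $\beta_{ab}$ annihilates the multiples of $(t_a-t_b)^2$. All this remains true when $B[t]$ is replaced by $B[t,1/P]$ with $P$ monic.

\section{Densities with poles}

For $s\geq0$ let $A_s=\C[x_1,\dots,x_s]$. The linear forms $x_i$ and $x_i-x_j$ ($i<j$) will be called the {\sl walls}. Let $B_s$ be the ring obtained from $A_s$ by inverting the walls, graded by the degree of homogeneity. For $\lambda\in\C^s$, formula (\ref{action}) makes $B_s$ a graded $L$-module, which we denote by $R_\lambda$.

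For $f\in L$ set $\xi_f=\sum_if(x_i)\partial_i$. If $\ell$ is a wall, then $\xi_f(\ell)/\ell$ is a polynomial. Hence $g^{-1}A_s$ is a graded submodule of $R_\lambda$ whenever $g$ is a product of walls, possibly empty and possibly with repetitions. We call these submodules the {\sl polar modules} in $s$ variables. The module $Q_\lambda$ is the one with $g=1$.

The next lemma is the version for poles of the restriction to hyperplanes of \cite{FKK}, Lemma 1.16, and \cite{CSWX}, Lemma 3.3.

\begin{lemma}\label{layer}
Let $g$ be a product of walls, let $\ell$ be a wall and let $k\geq1$ be the multiplicity of $\ell$ in $g\ell$. There is an isomorphism of $L$-modules, raising the degree by $k$, of $(g\ell)^{-1}A_s/g^{-1}A_s$ onto a polar module in $s-1$ variables. If $\ell=x_i$, the new weights are obtained by deleting $\lambda_i$. If $\ell=x_i-x_j$, they are obtained by replacing the pair $\lambda_i,\lambda_j$ by $\lambda_i+\lambda_j-k$.
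\end{lemma}

\pf Let $h$ be the restriction of $g\ell/\ell^k$ to the hyperplane $\ell=0$. Up to a sign it is a product of walls in $s-1$ variables. The mapping $u\mapsto(\ell^ku)|_{\ell=0}$ sends $(g\ell)^{-1}A_s$ onto $h^{-1}A_{s-1}$, has kernel $g^{-1}A_s$ and raises the degree by $k$. One has
\[
\ell^k(f\cdot u)=f\cdot(\ell^ku)-k\,\frac{\xi_f(\ell)}{\ell}\,\ell^ku ,
\]
and $\xi_f$ is tangent to the hyperplane. On $x_i=0$ both $f(x_i)/x_i$ and $f'(x_i)$ vanish. On $x_i=x_j$ the quotient $\xi_f(\ell)/\ell$ restricts to $f'(x_i)$. This gives the stated weights. $\square$\\

We turn to the module $R_\lambda$ itself, and write $B=B_s$. Its chain complex is the exterior algebra
\[
\wedge L\otimes B=\wedge_B\,\fg,\qquad \fg=t^2B[t].
\]
For $F\in B[t]$ a prime denotes the derivative in $t$, and we set $\xi_F=\sum_iF(x_i)\partial_i$. This derivation of $B$ acts on $B[t]$ through the coefficients.

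The differential of $\wedge_B\fg$ is not $B$-linear, so the Cartan formula changes when the vector field has coefficients in $B$. The following lemma belongs to the calculus of Lie--Rinehart algebras \cite{Rin}; for chains of length zero it is formula (3.3) of \cite{CSWX}.

\begin{lemma}\label{cart}
For $F\in\fg$ and $c\in\wedge_B\fg$ one has
\begin{equation}
d(F\wedge c)+F\wedge dc=\nabla_Fc+\omega_F\,c ,
\label{cartan2}
\end{equation}
where $\nabla_F$ is the derivation of the algebra $\wedge_B\fg$ given on $u\in B$ and $G\in\fg$ by
\begin{equation}
\nabla_Fu=\xi_Fu,\qquad \nabla_FG=FG'-F'G+\xi_FG-\xi_GF,
\label{nabla}
\end{equation}
and where
\[
\omega_F=\sum_i\Big(\partial_i\big(F(x_i)\big)+(\lambda_i-1)F'(x_i)\Big).
\]
In the last formula $\partial_i$ is applied after the substitution $t=x_i$.
\end{lemma}

\pf For $u\in B$ one has $d(uc)=u\,dc+\iota_uc$, where $\iota_u$ is the $B$-linear antiderivation with $\iota_uG=\xi_Gu$. It suffices to consider $F=uf$ with $f\in L$. By (\ref{cartan}) the left-hand side of (\ref{cartan2}) is then
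\[
u\,(f\cdot c)+(\xi_fu)\,c-f\wedge\iota_uc .
\]
Now $f\cdot c=\nabla_fc+\sum_i\lambda_if'(x_i)c$, and $u\nabla_f-f\wedge\iota_u$ is a derivation whose values on $B$ and $\fg$ are those of (\ref{nabla}). The remaining factor of $c$ is $\xi_fu+u\sum_i\lambda_if'(x_i)$, which equals $\omega_F$. $\square$\\

Formula (\ref{nabla}) also makes sense for $F=t$. The derivation $\nabla_t$ is the grading operator $N$, which multiplies a chain of degree $n$ by $n$. Thus $\nabla_F$ is defined for all $F\in\C t\oplus\fg$.

\section{Digression on vector fields with several zeros}

In this section $B=B_s$, and all Lie algebras, exterior algebras and homologies are taken over $B$. Set $x_0=0$ and
\[
P(t)=\prod_{a=0}^s(t-x_a),\qquad \fa_m=P^mB[t]\quad(m\geq1),\qquad \fa=\fa_2 .
\]
Each $\fa_m$ is an ideal of the Lie algebra $\fa_1$, so $\fa_1$ acts on the homology $H_j(\fa_m)$ with trivial coefficients. All these Lie algebras and their quotients $\fa_k/\fa_m$ are free $B$-modules.

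The differences $x_a-x_b$ are units of $B$. Taylor expansion in the local coordinates $y_a=t-x_a$ therefore gives an isomorphism of Lie algebras
\begin{equation}
\fa_1/\fa_m\simeq\bigoplus_{a=0}^s\ y_aB[y_a]/(y_a^m).
\label{crt}
\end{equation}
For $m\geq2$ we denote by $\varepsilon_a$ the vector field $y_a$ in the $a$-th summand. We shall call a {\sl dilation} any $\eta\in\fa_1$ such that $\eta'(x_a)\in\{0,1\}$ for $a=0,\dots,s$. By (\ref{crt}) these $s+1$ values can be prescribed at will.

The homology of $\fa$ is not just the product of the homologies at the $s+1$ points; it also contains classes of a global nature. We need to know that these carry no degree. Locality properties of this kind are familiar for smooth vector fields, where one has cut-off functions \cite{Fuks}, and they were studied for algebraic vector fields by Hennion and Kapranov \cite{HK} by means of factorization algebras. We use instead an explicit polynomial cut-off. The chains it produces, which vanish on more and more diagonals, are akin to the stable cycles of \cite{GFF}.

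\begin{lemma}\label{cut}
Let $\eta\in\fa_1$, $m\geq1$ and $j\geq1$. Then $\eta^j$ annihilates the image of $H_j(\fa_{3^jm})$ in $H_j(\fa_m)$.
\end{lemma}

\pf Say that a variable $t_a$ is {\sl free} in a polynomial $c\in B[t_1,\dots,t_j]$ if $c$ is divisible by $(t_a-t_b)^2$ for every $b\neq a$. For $0\leq k\leq j-1$ let $Z(k,m)$ be the set of the cycles of the form $\pi(c)$, where $c$ is divisible by $\prod_aP(t_a)^m$ and $t_1,\dots,t_k$ are free in $c$. Thus $Z(0,m)$ consists of all the cycles in $\wedge^j\fa_m$. Set also $Z(j,m)=0$. The lemma follows by applying $j$ times the following claim.
\begin{quote}
For $k<j$ and $z\in Z(k,3m)$, the cycle $\eta\cdot z$ is homologous in $\wedge\fa_m$ to an element of $Z(k+1,m)$.
\end{quote}

Write $z=\pi(c)$ as in the definition of $Z(k,3m)$. Introduce a further variable $t_0$, placed before the others, and set
\[
\chi(t_0,v)=\Big(1-\frac{P(t_0)^m}{P(v)^m}\Big)^2,\qquad X=\prod_{a=1}^j\chi(t_0,t_a).
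\]
The numerator of $\chi$ is divisible by $(t_0-v)^2$, and that of $1-\chi$ is divisible by $P(t_0)^m$. Hence $(1-X)c$ is a polynomial which is divisible by $P(t_a)^m$ for $a=0,\dots,j$. The chain
\[
w=\pi\big(\eta(t_0)(1-X)c\big)=\eta\wedge z-\pi\big(\eta(t_0)Xc\big)
\]
therefore lies in $\wedge^{j+1}\fa_m$. By (\ref{cartan}),
\[
dw=\eta\cdot z-z',\qquad z'=d\pi\big(\eta(t_0)Xc\big),
\]
and it remains to show that $z'\in Z(k+1,m)$.

Let $c'=\sum_{1\leq a<b\leq j}(-1)^{a+b-1}\beta_{ab}c$. It is a polynomial in $j-1$ variables $v_1,\dots,v_{j-1}$, of which $v_1$ is the merged one, and $\pi(c')=dz=0$. Only the pairs with $k<a<b$ contribute to $c'$. The variable $t_0$ is free in $\eta(t_0)Xc$, so the same pairs are the only ones which contribute to $z'$. If $k=j-1$ there is no such pair and $z'=0$.

Let now $k\leq j-2$, and set $X'=\prod_{a=1}^{j-1}\chi(t_0,v_a)$. Since $X$ is symmetric in $t_1,\dots,t_j$, formulas (\ref{poly}) and (\ref{sym}) give
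\[
z'=-\pi\big(\eta(t_0)\,\chi(t_0,v_1)\,X'c'\big),
\]
where the sign comes from moving $t_0$ back in front of $v_1$. The antisymmetrization of $c'$ vanishes and $X'$ is symmetric in the $v_a$, so $\pi(\eta(t_0)X'c')=0$. Consequently
\[
z'=\pi(c''),\qquad c''=\eta(t_0)\big(1-\chi(t_0,v_1)\big)X'c' .
\]

By (\ref{sym}), $c'$ is divisible by $P(v_1)^{6m}$ and by $P(v_a)^{3m}$ for $a\geq2$. The denominators in $c''$ are $P(v_1)^{4m}$ and $P(v_a)^{2m}$, while $1-\chi(t_0,v_1)$ supplies a factor $P(t_0)^m$. So $c''$ is a polynomial which is divisible by $P^m$ in each of its $j$ variables.

Again by (\ref{sym}), the variables $v_2,\dots,v_{k+1}$, which are the former $t_1,\dots,t_k$, are free in $c'$. Because of the factor $X'$ they are still free in $c''$, and so is $t_0$. After a permutation of the variables we obtain $z'\in Z(k+1,m)$. $\square$

\begin{lemma}\label{triv}
Let $m\geq2$, $i\geq0$ and $m'\geq3^im$, and let $V$ be the image of $H_i(\fa_{m'})$ in $H_i(\fa_m)$. Then every element of $\fa_1$ acts nilpotently on $V$, and $\fa$ acts trivially on $V$.
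\end{lemma}

\pf For $i=0$ the action of $\fa_1$ is trivial. For $i\geq1$ the first assertion follows from Lemma~\ref{cut}. By (\ref{cartan}) the action on $V$ factors through the Lie algebra (\ref{crt}). Its subalgebra $\fa/\fa_m$ is spanned by elements $f=y_a^{k+1}$ with $k\geq1$, which satisfy $[\varepsilon_a,f]=kf$. On $V$ one then has $(\varepsilon_a-k)^if=f\varepsilon_a^i=0$. Since $\varepsilon_a-k$ is invertible on $V$, the element $f$ acts by zero. $\square$\\

We can now prove the result for which this section was written.

\begin{theorem}\label{spec}
Let $\eta$ be a dilation, let $j\geq0$ and set $\varphi_j(T)=\prod_{k=0}^{e(j)}(T-k)$. Then $H_j(\fa)$ is annihilated by a power of $\varphi_j(\eta)$.
\end{theorem}

\pf For $m\geq2$ consider the Hochschild--Serre spectral sequence \cite{HS}
\[
E^2_{p,i}(m)=H_p\big(\fa/\fa_m;H_i(\fa_m)\big)\ \Rightarrow\ H_{p+i}(\fa).
\]
It gives a filtration $0=F_{-1}(m)\subset F_0(m)\subset\dots\subset F_j(m)=H_j(\fa)$, in which $F_p(m)/F_{p-1}(m)$ is a subquotient of $E^2_{p,j-p}(m)$. For $m'\geq m$ the identity of $\fa$ induces a morphism of spectral sequences $E(m')\rightarrow E(m)$ which commutes with $\eta$.

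Take $m'=3^jm$. We claim that, for $p+i=j$, the image of $E^2_{p,i}(m')$ in $E^2_{p,i}(m)$ is annihilated by a power of $\varphi_j(\eta)$. Granting this, a power of $\varphi_j(\eta)$ maps $F_p(3^jm)$ into $F_{p-1}(m)$ for every $p$ and every $m\geq2$. Applying this $j+1$ times, starting from $H_j(\fa)=F_j(2\cdot3^{j(j+1)})$, proves the theorem.

By (\ref{crt}) one has $\fa/\fa_m=B\otimes_\C\fn_m$, where $\fn_m$ is the quotient of the complex Lie algebra $L^{\oplus(s+1)}$ by its part of degree greater than $m-2$. Let $V$ be as in Lemma~\ref{triv}. Since $\fa$ acts trivially on $V$, the mapping $E^2_{p,i}(m')\rightarrow E^2_{p,i}(m)$ factors, compatibly with $\eta$, through
\begin{equation}
H_p(\fn_{m'})\otimes_\C V\rightarrow H_p(\fn_m)\otimes_\C V .
\label{factor}
\end{equation}
Here the homologies of $\fn_{m'}$ and $\fn_m$ are over $\C$. Modulo $\fa$, which acts trivially on both sides, $\eta$ is equal to $\varepsilon=\sum_a\eta'(x_a)\varepsilon_a$. So $\eta$ acts on (\ref{factor}) as $\varepsilon\otimes1+1\otimes\eta$, and the second term is nilpotent by Lemma~\ref{triv}.

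The $p$-chains of $\fn_m$ have degree at most $p(m-2)\leq m'-2$. In these degrees the complex of $\fn_{m'}$ coincides with that of $L^{\oplus(s+1)}$. The image of $H_p(\fn_{m'})$ in $H_p(\fn_m)$ is therefore a quotient of
\[
H_p(L^{\oplus(s+1)})=\bigoplus_{p_0+\dots+p_s=p}H_{p_0}(L)\otimes\dots\otimes H_{p_s}(L).
\]
On this space $\varepsilon$ acts by the sum of the degrees of some of the factors. By Goncharova's theorem this sum is an integer between $0$ and $\sum_ae(p_a)\leq e(p)\leq e(j)$. Hence $\varphi_j(\varepsilon)$ vanishes on the image, which proves the claim. $\square$

\section{The generalization of Goncharova's bound}

We first apply Theorem~\ref{spec} to the densities with arbitrary poles.

\begin{proposition}\label{open}
Let $\lambda\in\C^s$ and suppose that $H_q(L;R_\lambda)_n\neq0$. Then the numbers $n+s$ and $1-\lambda_1,\dots,1-\lambda_s$ all belong to $\{0,1,\dots,e(q)\}$.
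\end{proposition}

\pf Let $\eta$ be a dilation and set $F=\eta'(0)t-\eta\in\fg$. One has $F(x_i)=\eta'(0)x_i$ and $F'(x_i)=\eta'(0)-\eta'(x_i)$, so $\omega_F$ is a constant. By Lemma~\ref{cart}, the operator $\nabla_\eta=\eta'(0)N-\nabla_F$ commutes with $d$ and acts on $H_q(L;R_\lambda)_n$ as multiplication by
\begin{equation}
\eta'(0)\,n+\omega_F=\eta'(0)(n+s)+\sum_{i=1}^s(\lambda_i-1)\big(\eta'(0)-\eta'(x_i)\big).
\label{eigen}
\end{equation}
This number is $n+s$ if all the $\eta'(x_a)$ are equal to 1. It is $1-\lambda_i$ if $\eta'(x_i)=1$ and $\eta'(x_a)=0$ for $a\neq i$. It is thus enough to show that a power of $\varphi_q(\nabla_\eta)$ annihilates $H_q(L;R_\lambda)$.

For $G\in\fg$, the derivation $G\partial_t+\xi_G$ of $B[t]$ sends $t-x_a$ to $G(t)-G(x_a)$. It therefore preserves each $\fa_m$. If $K\in\fa_m\cap(\C t\oplus\fg)$, then $\xi_K=0$ and (\ref{nabla}) gives
\begin{equation}
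\nabla_KG=KG'-(G\partial_t+\xi_G)K\ \in\ \fa_m .
\label{incl}
\end{equation}
If moreover $G\in\fa_1$, then $\xi_G=0$ and $\nabla_KG=[K,G]$.

We use this twice. For $K\in\fa$, the derivation $\nabla_K$ is $B$-linear and maps $\fg$ into $\fa$, and $\omega_K=0$. For $K=\eta$, the derivation $\nabla_\eta$ is $B$-linear, maps $\fg$ into $\fg\cap\fa_1$ and maps $\fg\cap\fa_1$ into $\fa$. So $\nabla_\eta$ is nilpotent on $\fg/\fa$, and it is the adjoint action of $\eta$ on $\fa$.

The $B$-module $\fg/\fa$ is free of rank $2s$. Let $C^{(p)}\subset\wedge_B\fg$ be the span of the products which have at most $p$ factors outside $\fa$. This is a finite filtration, stable under $\nabla_\eta$, with
\[
C^{(p)}/C^{(p-1)}=\wedge_B\fa\otimes_B\wedge^p_B(\fg/\fa).
\]
If $c\in\wedge_B^p\fg$ and $K\in\fa$, then $dc$ and $\nabla_Kc$ lie in $C^{(p-1)}$. By (\ref{cartan2}) and induction on the number of factors from $\fa$, the $C^{(p)}$ are subcomplexes, and the differential of $C^{(p)}/C^{(p-1)}$ is that of $\wedge_B\fa$ tensored with the identity.

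The $q$-th homology of this quotient is therefore $H_{q-p}(\fa)\otimes_B\wedge^p_B(\fg/\fa)$. On it $\nabla_\eta$ is the sum of $\eta\otimes1$ and of a nilpotent operator which commutes with $\eta\otimes1$. By Theorem~\ref{spec} it is annihilated by a power of $\varphi_q(\nabla_\eta)$. The long exact sequences give the same conclusion for $H_q(L;R_\lambda)$. $\square$\\

For $s=1$ the module $R_\lambda$ consists of Laurent polynomials, and its homology is among those computed in \cite{FF}.\\

\noindent{\bf Proof of Theorem \ref{main}}\ The lower bound was obtained from Lemma~\ref{elem}. For the upper bound we show by induction on $s$ that every polar module $M=g^{-1}A_s\subset R_\lambda$ satisfies
\begin{equation}
H_q(L;M)_n=0\qquad\mbox{for all } q\geq0 \mbox{ and } n>e(q+s)-s .
\label{ind}
\end{equation}
For $s=0$ this is Goncharova's theorem. Let $s\geq1$ and $n>e(q+s)-s$, and consider the exact sequence
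\[
H_{q+1}(L;R_\lambda/M)_n\rightarrow H_q(L;M)_n\rightarrow H_q(L;R_\lambda)_n .
\]
Its last term vanishes by Proposition~\ref{open}, since $n+s>e(q)$.

To treat the first term, choose a sequence $\ell_1,\ell_2,\dots$ of walls in which every wall occurs infinitely often, and set $M^{(i)}=(g\ell_1\cdots\ell_i)^{-1}A_s$. These submodules increase from $M^{(0)}=M$ and their union is $R_\lambda$. By Lemma~\ref{layer},
\[
H_{q+1}\big(L;M^{(i)}/M^{(i-1)}\big)_n\simeq H_{q+1}(L;M')_{n+k}
\]
for some polar module $M'$ in $s-1$ variables and some $k\geq1$. This space is zero by the induction hypothesis, because
\[
n+k>e\big((q+1)+(s-1)\big)-(s-1).
\]
Hence $H_{q+1}(L;M^{(i)}/M)_n=0$ for all $i$. Homology commutes with direct limits, so $H_{q+1}(L;R_\lambda/M)_n=0$. This proves (\ref{ind}), and the case $g=1$, $s=r$ is the theorem. $\square$

\section{Structure of $H_q(L;Q_\lambda)$ for generic $\lambda$}

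Let $r\geq1$, and call $\lambda\in\C^r$ {\sl generic} if $\sum_{i\in I}\lambda_i\notin\mathbb Z$ for every nonempty $I\subset\{1,\dots,r\}$. For such weights the shift from $q$ to $q+r$ in Theorem~\ref{main} comes from an isomorphism. Write $x_I=\prod_{i\in I}x_i$, and let
\[
Q^-_\lambda=\bigotimes_{i=1}^r\C[x_i,x_i^{-1}]/\C[x_i]
\]
with the action (\ref{action}). This module lies in degrees at most $-r$.

\begin{theorem}\label{dual}
Let $\lambda$ be generic. Then $H_*(L;Q_\lambda[x_I^{-1}])=0$ for every nonempty $I$. Moreover $H_p(L;Q^-_\lambda)=0$ for $p<r$, and for $q\geq0$ there is an isomorphism of graded spaces
\[
H_q(L;Q_\lambda)\simeq H_{q+r}(L;Q^-_\lambda).
\]
\end{theorem}

\pf We show by induction on $s\geq1$ that $M=g^{-1}A_s[x_I^{-1}]\subset R_\lambda$ has no homology when $\lambda\in\C^s$ is generic, $I$ is nonempty and $g$ is a product of walls. By Proposition~\ref{open}, $R_\lambda$ has no homology. This settles the case $s=1$, where $M=R_\lambda$.

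For $s>1$, pass from $M$ to $R_\lambda$ as in Section 5, using only the walls other than the $x_i$ with $i\in I$. The mapping in the proof of Lemma~\ref{layer} identifies each successive quotient, up to a shift of degree, with a module $h^{-1}A_{s-1}[x_{I'}^{-1}]$. Here $I'$ is the image of $I$ among the remaining variables, and it is nonempty. The new weights are generic, since each of their partial sums differs by an integer from a partial sum of $\lambda$. So $R_\lambda/M$ has no homology, and neither has $M$.

The tensor product of the $r$ inclusions $\C[x_i]\rightarrow\C[x_i,x_i^{-1}]$, regarded as complexes with two terms, gives an exact sequence of graded $L$-modules
\[
0\rightarrow Q_\lambda\rightarrow\bigoplus_{\#I=1}Q_\lambda[x_I^{-1}]\rightarrow\dots\rightarrow\bigoplus_{\#I=r}Q_\lambda[x_I^{-1}]\rightarrow Q^-_\lambda\rightarrow0 .
\]
Its $r$ middle terms have no homology, and the remaining assertions follow from the connecting homomorphisms. $\square$\\

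The residue pairing identifies $Q^-_\lambda$ with the graded dual of $Q_{1-\lambda}$, where $1-\lambda=(1-\lambda_1,\dots,1-\lambda_r)$. Theorem~\ref{dual} is thus a duality between the $q$-th homology of $Q_\lambda$ and the $(q+r)$-th graded cohomology of $Q_{1-\lambda}$.

\section{Lower bounds and Betti numbers}

Let $M$ be as in Lemma~\ref{elem}, with Hilbert series $h_M(z)$. Counting chains in each degree gives
\begin{equation}
\sum_{q,n}(-1)^q\dim H_q(L;M)_n\,z^n=\phi(z)\,h_M(z),
\label{euler}
\end{equation}
where
\[
\phi(z)=\prod_{k\geq1}(1-z^k)=\sum_{m\in\mathbb Z}(-1)^mz^{e(m)} .
\]
Together with Theorem~\ref{main}, this identity produces homology in high degrees. The following proposition completes the proof of (\ref{twosided}).

\begin{proposition}\label{low}
For all $q,r\geq0$ one has $b_q(r)\geq\frac12r(r+1)+e(-q)$.
\end{proposition}

\pf For $r=0$ this follows from Goncharova's theorem. Let $r\geq1$ and $\lambda=0$. As an $L$-module, $D_0$ is the direct sum of $\C$ and $x\C[x]$. Hence $M=\wedge^r(x\C[x])$ is a direct summand of $Q_\lambda$. Its Hilbert series is
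\[
h_M(z)=\frac{z^{r(r+1)/2}}{(1-z)\cdots(1-z^r)} .
\]
Suppose that $H_q(L;M)=0$. Then the minimal graded free resolution of $M$ over the enveloping algebra of $L$ stops, so $H_p(L;M)=0$ for all $p\geq q$. By Theorem~\ref{main} the left-hand side of (\ref{euler}) is then a polynomial. So $\phi$ would be a polynomial, which it is not. Therefore $H_q(L;M)\neq0$, and by Lemma~\ref{elem} this space lies in degrees at least $\frac12r(r+1)+e(-q)$. $\square$

\begin{proposition}\label{betti}
Let $r\geq1$ and $\lambda\in\C^r$. For all $q\geq0$ one has
\[
\dim H_q(L;Q_\lambda)\leq2\binom{(3r+1)q+e(r)}{r},
\]
and for $q\geq r$ one has
\[
\sum_{p=q-r+1}^q\dim H_p(L;Q_\lambda)\geq(q+1)\Big(\frac12\Big\lfloor\frac qr\Big\rfloor\Big)^{r-1}.
\]
\end{proposition}

\pf By Theorem~\ref{main} and Lemma~\ref{elem}, $\dim H_q(L;Q_\lambda)$ is at most twice the number of the monomials of degree at most $e(q+r)-r-e(-q)$. Since $e(q+r)-e(-q)=(3r+1)q+e(r)$, this is the first inequality.

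For the second one, write $\phi(z)/(1-z)^r=\sum_n\gamma_nz^n$. Let $J$ be the set of the integers $n$ with $e(q)\leq n\leq e(q)+2q$. As $e(-q-1)=e(q)+2q+1$, the coefficient of $z^n$ in $\phi(z)/(1-z)$ is $(-1)^q$ for $n\in J$. Set $h=\lfloor q/r\rfloor$. In the identity
\[
(1-z^h)^{r-1}\sum_n\gamma_nz^n=(1+z+\dots+z^{h-1})^{r-1}\,\frac{\phi(z)}{1-z},
\]
take the coefficient of $z^n$ for one of the $q+1$ largest elements $n$ of $J$. On the right it equals $(-1)^qh^{r-1}$, and on the left it involves only $\gamma_k$ with $k\in J$. Summing the absolute values over these $n$ gives
\[
2^{r-1}\sum_{k\in J}|\gamma_k|\geq(q+1)h^{r-1}.
\]
By Theorem~\ref{main}, $H_p(L;Q_\lambda)$ can have a component of degree in $J$ only if $q-r<p\leq q$. The result now follows from (\ref{euler}). $\square$\\

Thus, for every choice of the weights, the sum of $r$ consecutive Betti numbers of $Q_\lambda$ grows like $q^r$. The case $r=0$ of Goncharova, where the Betti numbers are constant, fits the same exponent.

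\section{Further remarks}

Theorem~\ref{main} reduces the study of $H_q(L;Q_\lambda)$, for fixed $q$ and $r$ and for all weights at once, to finitely many degrees. In each of them the differential is a finite matrix whose entries are affine functions of $\lambda$. It follows that $\dim H_q(L;Q_\lambda)$ is upper semicontinuous for the Zariski topology of $\C^r$, and that $\C^r$ is a finite union of locally closed sets on each of which the Hilbert series of $H_q(L;Q_\lambda)$ is constant. In particular the weights at which $H_q$ jumps form a proper algebraic subset. Without a uniform bound, the same argument only gives a countable union of such subsets.

When the weights are all equal to some $\mu\in\C$, the symmetric group acts on $Q_\lambda$ and commutes with $L$. The image of $D_\mu$ under any Schur functor of degree $r$ is a direct summand of $Q_\lambda$, so Theorem~\ref{main} applies to it as well.

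Finally, for fixed $q$ the inequalities (\ref{twosided}) place the limit points of $b_q(r)/r^2$ between $1/2$ and $3/2$, and (\ref{known}) lowers the upper value to 1 when $q\leq1$. Theorem~\ref{dual} shows where our estimate gives something away. For generic weights, the degree $e(q+r)-r$ is that of the product of the top class of $H_{q+r}(L)$ with $(x_1\cdots x_r)^{-1}\in Q^-_\lambda$, and we have made no use of the cancellations which the action of $L$ on $Q^-_\lambda$ causes among such products. We do not know whether $b_q(r)/r^2$ tends to $1/2$, even for $q=0$.

\begin{thebibliography}{99}

\bibitem{CSWX} H. Chen, Y. Su, H. Wu, Y. Xiao, Conformal tensor products, diagonal jets and one-sided Schur--Weyl-type duality, arXiv:2612.48643.

\bibitem{FF} B.L. Feigin, D.B. Fuks, Homology of the Lie algebra of vector fields on the line, {\sl Funct. Anal. Appl.} {\bf 14} (1980), 201--212.

\bibitem{FKK} B. Feigin, A. Kanel-Belov, A. Khoroshkin, On finite dimension of homology of subalgebras of vector fields, arXiv:2211.08510.

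\bibitem{Fuks} D.B. Fuks, {\sl Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, New York, 1986.

\bibitem{GFF} I.M. Gelfand, B.L. Feigin, D.B. Fuks, Cohomology of infinite-dimensional Lie algebras and Laplace operators, {\sl Funct. Anal. Appl.} {\bf 12} (1978), 243--247.

\bibitem{Gon} L.V. Goncharova, The cohomologies of Lie algebras of formal vector fields on the line, {\sl Funct. Anal. Appl.} {\bf 7} (1973), 91--97 and 194--203.

\bibitem{Gro} P.Ya. Grozman, Classification of bilinear invariant operators on tensor fields, {\sl Funct. Anal. Appl.} {\bf 14} (1980), 127--128.

\bibitem{HK} B. Hennion, M. Kapranov, Gelfand--Fuchs cohomology in algebraic geometry and factorization algebras, {\sl J. Amer. Math. Soc.} {\bf 36} (2023), 311--396.

\bibitem{HS} G. Hochschild, J.-P. Serre, Cohomology of Lie algebras, {\sl Ann. of Math.} {\bf 57} (1953), 591--603.

\bibitem{Rin} G.S. Rinehart, Differential forms on general commutative algebras, {\sl Trans. Amer. Math. Soc.} {\bf 108} (1963), 195--222.

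\end{thebibliography}

\end{document}
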